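\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title{Local Unitary equivalence of arbitrary multipartite states in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any number of parties of bounded dimension, Local Unitary equivalence of arbitrary pure or mixed states can be decided in time polynomial in the size of their density matrices.
\end{abstract}

Martins \cite{Martins2014} tests two $n$-qubit states, pure or mixed, for Local Unitary (LU) equivalence by rotating each qubit to the eigenbasis of its reduced state and comparing the results. The test adapts that of Kraus \cite{Kraus} and requires that no one-qubit reduced state be maximally mixed. We remove every hypothesis on the states, allow parties of any bounded dimension, and show that the whole decision can be made in polynomial time.

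\begin{theorem}
Fix $d\geq2$. There is a deterministic algorithm with the following property. Let $\rho,\rho'$ be density matrices on $\mathbb{C}^{d_1}\otimes\cdots\otimes\mathbb{C}^{d_n}$, where $2\leq d_i\leq d$, and put $N=d_1\cdots d_n$. Suppose that the real and imaginary parts of their entries are rational, or lie in an explicitly given real number field, and let $\tau$ be the bit length of the input. The algorithm decides in $(N\tau)^{O(1)}$ bit operations whether $\rho$ and $\rho'$ are LU-equivalent. If they are, it describes all the LU operators carrying $\rho$ to $\rho'$ as a union of $N^{O(1)}$ explicit families, and it approximates one of these operators to $k$ bits in $(N\tau k)^{O(1)}$ bit operations.
\end{theorem}

Criteria that reach degenerate reduced states were given in \cite{Kraus,Liu,Li,Martins2015}. As far as we know, none of them has a polynomial bound on its worst-case cost. Recent criteria treat states with special spectra \cite{Chu}, or states that commute with their non-degenerate reduced states \cite{Shen}. Polynomial algorithms are known for torus actions \cite{BDMWW} and for random tensors \cite{CEMQ}. For graph states there is even an algorithm polynomial in $n$ \cite{Zhang}, which builds on \cite{CP}. For unrestricted states, the best bound we know of comes from treating the problem as a real polynomial system of degree $O(n)$ in $O(n)$ unknowns \cite{BPR}. It is $n^{O(n)}\tau^{O(1)}=N^{O(\log\log N)}\tau^{O(1)}$. The Theorem makes the exponent constant.

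The plan of constraining the local operators through reduced states until only phases remain is due to Kraus \cite{Kraus}. The splitting of a coset into cosets of a smaller group is borrowed from isomorphism testing \cite{Luks}, and the phase equations are solved as in \cite{BDMWW}. What we add is a way to make progress on \emph{every} state, with bounded branching per step and with control of the algebraic numbers involved.

We begin the proof with the notation. We assume $n\geq2$, and all constants depend only on $d$. Since $2^n\leq N\leq d^n$, a bound $2^{O(n)}$ is polynomial in $N$. The group $\mathcal{U}=SU(d_1)\times\cdots\times SU(d_n)$ acts on the space $W$ of all $N\times N$ matrices by
\begin{equation}
U\cdot\rho=(U_1\otimes\cdots\otimes U_n)\,\rho\,(U_1\otimes\cdots\otimes U_n)^{\dag},
\end{equation}
and we look for the solutions of $U\cdot\rho=\rho'$.

Even a non-degenerate reduced state fixes its eigenbasis only up to phases. These phases have to be solved for at every site, and not only where $\rho_i=\rho_i'$, as is done in \cite{Martins2014}. For example, $(3|00\rangle+4|11\rangle)/5$ and $(3|11\rangle+4i|00\rangle)/5$ are LU-equivalent and have different reduced states. Flipping both qubits of the second makes the reduced states equal and diagonal, but the two states still differ. In degenerate cases the remaining freedom is a non-abelian group, so we need a class of groups that is closed under the reductions to come.

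We regard compact groups as groups of real orthogonal matrices. Such a group is a real algebraic set, and its continuous representations and homomorphisms are polynomial in the matrix entries \cite{OV}. We call an object \emph{algebraic} if it is specified by algebraic numbers. By Tarski's principle \cite{BPR}, a first-order condition with algebraic parameters that has a real solution has an algebraic one.

There are finitely many types of simply connected compact simple group of dimension less than $d^2$. For each we fix an algebraic \emph{model} $K$, algebraic Chevalley generators, and the corresponding finite group $\Theta_K$ of diagram automorphisms. Every automorphism of $K$ is an element of $\Theta_K$ followed by a conjugation. We identify each $SU(d_i)$ with its model. A \emph{standard group} is a product
\begin{equation}
G=Z\times K_1\times\cdots\times K_m ,
\end{equation}
where $Z$ is a product of circles, the $K_a$ are models, and $m\leq nd^2$. For $A\subseteq\{1,\dots,m\}$ we write $K_A=\prod_{a\in A}K_a$. Every connected closed subgroup $M$ of a model is the image of a standard group $\widetilde M$ under a homomorphism $\iota_M$ with finite kernel, which can be taken algebraic if $M$ is. We let $F_0$ be a real number field containing the real and imaginary parts of the finitely many constants that are fixed here and in Lemmas \ref{small} and \ref{cond}.

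An irreducible complex representation of $G$ has the form $V=\chi\otimes V_1\otimes\cdots\otimes V_m$, with $\chi$ a character of $Z$. Its \emph{support} $S(V)$ is the set of $a$ for which $V_a$ is non-trivial. We put
\[
V_A=\bigotimes_{a\in A}V_a,\qquad D_A=\dim V_A .
\]
A representation has \emph{degree} at most $e$ if, on each $K_a$, its matrix entries are polynomials of degree at most $e$. A model has finitely many inequivalent representations of dimension at most $d$. Hence there is a constant $\kappa$ such that, for every homomorphism $G\to\mathcal U$, the representation $W$ has degree at most $\kappa n$. Set $\delta=4\kappa d^2n^2$.

An irreducible representation of $K_a$ of degree at most $\delta$ occurs in the space of polynomial functions of degree at most $\delta$ on $K_a$. Its dimension is therefore at most some $\Delta=n^{O(1)}$. We realize it in that space once and for all, by finding a highest weight vector and applying the lowering operators, and we find its invariant Hermitian form from a linear system. This is linear algebra over $F_0(i)$ and takes time $n^{O(1)}$.

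The first lemma replaces the one-qubit reduced states of \cite{Martins2014} by \emph{iterated} reduced states, which cannot all be trivial. It rests on the familiar fact that a pure state is never maximally mixed on the larger side of a cut.

\begin{lemma}\label{marg}
Let $V$ be an irreducible representation of $G$ of degree at most $\kappa n$ and dimension at most $N^2$, with support $S$. Let $0\neq x\in V$, and let $A\subseteq S$ satisfy $D_A>D_{S\setminus A}$. Then there are a set $B\subseteq A$ of one or two elements, a non-trivial irreducible representation $V'$ of $K_B$ of degree at most $\delta$, and a $G$-equivariant map $f:V\to V'$ with $f(x)\neq0$. The map $f$ is a composite of at most $\log_2m+2$ real quadratic maps between spaces of dimension $2^{O(n)}$.
\end{lemma}

\begin{proof}
Consider the reduced operator
\begin{equation}\label{reduced}
x_A=\Tr_{S\setminus A}|x\rangle\langle x|\in\End(V_A).
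\end{equation}
The map $x\mapsto x_A$ is equivariant, with $G$ acting on $\End(V_A)$ through $K_A$. The operator $x_A$ is non-zero and has rank at most $D_{S\setminus A}<D_A$, so it is not a scalar. By Schur's lemma it is not invariant. Some intertwiner from $\End(V_A)$ to a non-trivial irreducible representation therefore takes it to a non-zero vector. The new support is a non-empty subset of $A$, the degree has at most doubled, and the new dimension is at most $D_A^2\leq N^4$.

Repeat this step as long as the current support $S$ has $s\geq3$ elements, choosing $A$ as follows. List $S$ by decreasing $\dim V_a$ and take the shortest initial segment with $D_A^2>D_S$, that is, with $D_A>D_{S\setminus A}$. All these dimensions are at least $2$, so $|A|\leq\lfloor s/2\rfloor+1$. Each repetition thus divides $s-2$ by at least two, and there are at most $\log_2m+2$ steps in all. The degree stays below $4m\kappa n\leq\delta$. Since $A$ is shortest, $D_A^2\leq\Delta^2D_S$. The dimensions therefore never exceed $N^4\Delta^{2\log_2m+4}=2^{O(n)}$.
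\end{proof}

The stabilizer of $f(x)$ need not have a bounded number of components, and branching over them $O(n)$ times would be too costly. We therefore pass to a representation that does not depend on $n$. The following consequence of Jordan's theorem is of a standard kind. We write $R^H$ for the vectors of $R$ fixed by $H$.

\begin{lemma}\label{small}
Let $K$ be a model or a product of two models. There is an algebraic real representation $R$ of $K$ such that $R^K=0$ and $R^H\neq0$ for every proper closed subgroup $H$.
\end{lemma}

\begin{proof}
By Jordan's theorem \cite{CR} there is a constant $J$ such that every finite group of complex matrices of size at most $d^2$ has an abelian subgroup of index at most $J$. Let $\fk$ be the Lie algebra of $K$ and $\fk_a$ its simple ideals. Let $E$ be the direct sum of $\End(\fk)$ and the spaces of real polynomials of degree at most $2J$ on the $\fk_a\otimes\mathbb{C}$. It suffices to prove $E^H\neq E^K$, since we may then take for $R$ the invariant complement of $E^K$.

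If the Lie algebra $\fh$ of $H$ is not an ideal, the orthogonal projector onto $\fh$ is fixed by $H$ and not by $K$. Otherwise some $\fk_a$ commutes with $\fh$, so $H$ acts on $\fk_a\otimes\mathbb{C}$ through a finite group. An abelian subgroup of index at most $J$ has a common eigenvector. The $H$-orbit of its line consists of at most $J$ lines, spanned by unit vectors $e_j$. The polynomial $\xi\mapsto\prod_j|\langle e_j,\xi\rangle|^2$ is fixed by $H$. If it were fixed by $K$, this connected group would preserve each of the hyperplanes that make up its zero set. That is impossible, because $\fk_a\otimes\mathbb{C}$ is irreducible and has dimension at least $3$.
\end{proof}

We shall impose two kinds of \emph{condition} on an unknown $g\in G$:
\begin{align}
\text{a \emph{restriction}:}&\quad g_a\in p\,M\,q, && M\subsetneq K_a \text{ closed and connected},\label{restr}\\
\text{a \emph{link}:}&\quad g_b=p\,\theta(g_a)\,q, && a\neq b,\ K_a=K_b,\ \theta\in\Theta_{K_a}.\label{link}
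\end{align}
In both cases $p,q\in K_a$. For a qubit, the cyclic operators of \cite{Martins2014} correspond to a restriction with $M=U(1)$.

To measure a tuple $z$ of algebraic numbers we use the absolute logarithmic Weil height $h(z)$ of the projective point $(1:z)$. We need three standard rules \cite{BG}.
\begin{enumerate}
\item[(a)] $h(z)\leq h(z,z')\leq h(z)+h(z')$.
\item[(b)] Polynomials of degree at most $e$, with at most $t$ terms each and with coefficient tuple of height $h_0$, take $z$ to a tuple of height at most $e\,h(z)+h_0+\log t$.
\item[(c)] A root of a non-zero polynomial with coefficients $z$ has height at most $h(z)+\log2$.
\end{enumerate}

\begin{lemma}\label{cond}
There are a constant $C$ and a fixed finite collection of algebraic subgroups $M$ with the following property. Let $|B|\in\{1,2\}$, and let $V$ be a non-trivial irreducible representation of $K_B$ of degree at most $\delta$. Let $x\neq0$ and $y$ be vectors of $V$ with coordinates in $F(i)$, where $F\supseteq F_0$ is a real number field. Put
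\[
T=\{g\in K_B: gx=y\}.
\]
By solving one linear system of size $n^{O(1)}$ over $F$ and evaluating fixed semialgebraic functions, one either finds that $T$ is empty, or obtains a list of at most $C$ conditions such that every $g\in T$ satisfies one of them.

The list consists either of restrictions with a common $a\in B$ and a common $M$, or of links between the two elements of $B$. The entries of its matrices $p,q$ lie in a real extension of $F$ of degree at most $C$ and have height at most $n^{O(1)}(h(x,y)+1)$.
\end{lemma}

\begin{proof}
Write $K=K_B$ and regard $V$ as a real representation. Let $X$ be a matrix of indeterminates of the size of the elements of $K$. Let $\pi_V(X)$ and $\pi_R(X)$ be the polynomial matrices giving the actions on $V$ and on the space $R$ of Lemma \ref{small}. Let $\fa\subseteq\mathbb{R}[X]$ be the ideal generated by fixed generators of the vanishing ideal of $K$ and by the coordinates of $\pi_V(X)x-y$. Call all these generators $f_1,\dots,f_s$.

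We claim that if $T\neq\emptyset$, then every polynomial vanishing on $T$ belongs to $\fa$. Translating $X$ by an element of $T$, we may assume $y=x$, so that $T$ is the stabilizer $H$ of $x$. Over $\mathbb{C}$, the ideal $\fa$ defines the stabilizer group scheme of $x$ in the complexified group $K\exp(i\fk)$, acting on $V\otimes_{\mathbb R}\mathbb C$. This scheme is reduced, since by Cartier's theorem every affine algebraic group scheme in characteristic zero is smooth \cite{Milne}. It remains to see that $H$ is Zariski dense in it. If $u\exp(iY)x=x$ with $u\in K$ and $Y\in\fk$, then $\exp(iY)x$ is real, so it equals $\exp(-iY)x$. As $iY$ acts by a Hermitian operator, $Yx=0$, and hence $u\in H$. A polynomial vanishing on $H$ vanishes at $u\exp(tY)$ for all real $t$, and so also at $t=i$. This proves the claim.

Hermann's bound \cite{Hermann} states that if a polynomial $f$ in $\nu$ variables lies in an ideal with $s$ generators $f_j$ of degree at most $e$, then $f=\sum_j u_jf_j$ with $\deg u_j\leq\deg f+(se)^{2^\nu}$. Here $\nu$ is bounded and $s,e\leq n^{O(1)}$. The requirement
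\begin{equation}\label{ideal}
\text{every coordinate of }\pi_R(X)r-r'\text{ belongs to }\fa
\end{equation}
is therefore a homogeneous linear system of size $n^{O(1)}$ over $F$. Its unknowns are $r,r'\in R$ and the coefficients of the multipliers $u_j$.

Every solution satisfies $gr=r'$ for all $g\in T$. If $g_0\in T$, there is a solution with $r\neq0$. Indeed, the stabilizer $H$ of $x$ is proper, so we may take $0\neq r\in R^H$ and $r'=g_0r$ and apply the claim. Thus, if all solutions have $r=0$, we report that $T$ is empty. Otherwise Cramer's rule gives a solution over $F$ with $r\neq0$, and by (b) it has $h(r,r')\leq n^{O(1)}(h(x,y)+1)$. Now
\[
T\subseteq T_0=\{g\in K:gr=r'\},
\]
and this last problem has bounded size. If $T_0$ is empty, so is $T$.

A representation of a compact Lie group has finitely many conjugacy classes of stabilizers \cite{Mostow}. By Tarski's principle, those of the non-zero vectors of $R$ have algebraic representatives $L_1,L_2,\dots$, which are proper because $R^K=0$. By semialgebraic choice \cite{vdD} there are fixed semialgebraic functions, with algebraic parameters, that assign to $(r,r')$ an index $j$ and elements $t,u\in K$ such that $tr=r'$ and the stabilizer of $r$ is $uL_ju^{-1}$. Let $L$ be the identity component of $L_j$, and let $c$ run over fixed algebraic representatives of $L_j/L$. Then
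\begin{equation}\label{cosets}
T_0=\bigcup_c\ (tuc)\,L\,u^{-1},
\end{equation}
a union of a bounded number of sets.

If the projection $M$ of $L$ to some factor $K_a$ is proper, each set in (\ref{cosets}) implies a restriction (\ref{restr}). This is always so when $|B|=1$. Otherwise $B=\{a,b\}$, and the Lie algebra of $L$ is a proper subalgebra that projects onto both $\fk_a$ and $\fk_b$. Its intersection with each of them is an ideal of that simple algebra. The intersection must be zero, or the subalgebra would not be proper. So the subalgebra is the graph of an isomorphism. As the groups are simply connected, $K_a=K_b$ and $L=\{(k,\gamma\,\theta(k)\gamma^{-1}):k\in K_a\}$ for a fixed algebraic $\gamma$ and some $\theta\in\Theta_{K_a}$. Eliminating $k$ turns each set in (\ref{cosets}) into a link (\ref{link}).

Finally, each entry of each $p,q$ is a fixed semialgebraic function of $(r,r')$. Its graph is described by the signs of finitely many fixed polynomials over $F_0$. Substitute $(r,r')$ into them. The value of the function is a root of one that does not become identically zero, since otherwise nearby values would give the same signs. This bounds its degree over $F$, and rules (a)--(c) bound its height.
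\end{proof}

We can now give the protocol. It builds a tree. A \emph{node} consists of a standard group $G$, a homomorphism $\varphi:G\to\mathcal U$ and elements $P,Q\in\mathcal U$, and it stands for the set of candidates $P\varphi(G)Q$. At the root, $G=\mathcal U$ and $\varphi,P,Q$ are identities. With $G$ acting on $W$ through $\varphi$, the candidate $P\varphi(g)Q$ carries $\rho$ to $\rho'$ if and only if
\begin{equation}\label{node}
gv=w,\qquad\text{where } v=Q\cdot\rho,\quad w=P^{-1}\cdot\rho' .
\end{equation}
Call an irreducible representation $V$ of $G$ \emph{active} if $\Phi(v)\neq0$ for some intertwiner $\Phi:W\to V$. Define
\begin{equation}
\mu(V)=\sum_{a\in S(V)}\dim K_a,\qquad \mu=\max_{V\ \rm active}\mu(V).
\end{equation}
If $\mu=0$, then every $K_a$ fixes $v$, and we call the node a \emph{leaf}. Any other node is processed in three steps.

\medskip
1) \emph{Collect conditions.} We maintain a partition of $\{1,\dots,m\}$ into classes, some of them marked. At first all classes are unmarked singletons. For an active $V$ with support $S$, let $A(V)$ consist of the least element of $S$ in each unmarked class that meets $S$. Repeat the following as long as some active $V$ satisfies $D_{A(V)}>D_{S\setminus A(V)}$.

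Choose $\Phi$ with $\Phi(v)\neq0$. Apply Lemma \ref{marg} to $\Phi(v)$ and $A(V)$, and then apply Lemma \ref{cond} to the pair $f(\Phi(v))$, $f(\Phi(w))$. By equivariance, the $K_B$-component of every solution of (\ref{node}) lies in the set $T$ of that lemma. If $T$ is found to be empty, discard the node. Otherwise record the list. If it consists of restrictions on $a$, mark the class of $a$. If it consists of links between $a$ and $b$, merge their classes, which are distinct and unmarked because $B\subseteq A(V)$.

Each pass lowers the number of unmarked classes, so there are at most $m$ passes. There is at least one, since $\mu>0$. The vectors $v,w$ are not changed during this step.

\medskip
2) \emph{Branch.} Choose one condition from each recorded list, in all possible ways. Every solution of (\ref{node}) satisfies all the conditions of at least one choice.

\medskip
3) \emph{Solve the chosen conditions.} In each class the links form a tree. A marked class carries exactly one restriction, and an unmarked class carries none. Root each tree at an index $c$, taking the restricted index if there is one. Inverting and composing links along the tree gives $g_b=p_b\,\theta_b(g_c)\,q_b$, with $\theta_b\in\Theta_{K_c}$, for every $b$ in the class. In a marked class we then substitute (\ref{restr}) for $g_c$. The set of $g$ satisfying the chosen conditions takes the form
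\begin{equation}\label{child}
p\,\iota(G')\,q,\qquad G'=Z\times\prod_{\rm unmarked}K_c\times\prod_{\rm marked}\widetilde M_c ,
\end{equation}
with $p,q\in K_1\times\cdots\times K_m$. Here $\iota$ is the identity on $Z$, and its $b$-th component is $\theta_b$ or $\theta_b\circ\iota_{M_c}$. The child for this choice is
\[
\big(G',\ \varphi\circ\iota,\ P\varphi(p),\ \varphi(q)Q\big).
\]

By construction, every solution of $U\cdot\rho=\rho'$ that is a candidate at a node is a candidate at one of its children. The next lemma shows that the tree is small and shallow. Its shallowness is the reason for collecting many conditions before using any of them. Each level can multiply the lengths of the numbers by a power of $n$, and a depth of order $n$ would only give the bound $n^{O(n)}$ again.

\begin{lemma}\label{tree}
At most $nd^2$ conditions are chosen along any branch. The tree has depth $O(\log^2n)$ and $2^{O(n)}$ nodes.
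\end{lemma}

\begin{proof}
The sum $\sum_a\dim K_a$ is less than $nd^2$ at the root, and by (\ref{child}) every chosen condition lowers it by at least one. This proves the first statement. It also shows that $m\leq nd^2$ at every node and that $Z$ has $O(n)$ circles. Each list offers at most $C$ choices, so there are at most $C^{nd^2}$ branches.

For the depth, let $V'$ be active at a child. The child's vector is $qv$, and its non-zero $G$-isotypic components are of the same types as those of $v$. Hence $V'$ occurs in the restriction along $\iota$ of some $V$ that is active at the parent. Write $S=S(V)$, and let $A=A(V)$ be taken at the end of step 1.

Only classes that meet $S$ contribute to $\mu(V')$. An unmarked class contributes at most $\dim K_c$, and a marked one at most $\dim K_c-1$. On the other hand, each element of $S$ in the class contributes $\dim K_c$ to $\mu(V)$. Therefore
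\begin{equation}\label{drop}
\mu(V')\leq\mu(V)-|S\setminus A| .
\end{equation}
Step 1 has stopped, so $2^{|A|}\leq D_A\leq D_{S\setminus A}\leq\Delta^{|S\setminus A|}$. It follows that
\[
\mu(V)\leq d^2|S|\leq d^2(1+\log_2\Delta)\,|S\setminus A|,
\]
and (\ref{drop}) gives
\begin{equation}
\mu_{\rm child}\leq\Big(1-\frac{1}{d^2(1+\log_2\Delta)}\Big)\,\mu_{\rm parent}.
\end{equation}
The integer $\mu$ starts below $nd^2$, and $\log\Delta=O(\log n)$. So $\mu$ reaches zero within $O(\log^2n)$ levels.
\end{proof}

\begin{lemma}\label{bits}
The tree can be computed in $(N\tau)^{O(1)}$ bit operations. At each node the entries of $P,Q,v,w$ lie in $F(i)$ for an explicit real number field $F$, and the field and the entries have descriptions of length $(N\tau)^{O(1)}$.
\end{lemma}

\begin{proof}
Consider first the linear maps that the protocol uses. By Lemma \ref{tree}, $\varphi$ is a composite of $O(\log^2n)$ maps $\iota$, whose components come from a fixed finite collection of polynomial maps. Its differential therefore has entries in $F_0(i)$ of length $n^{O(1)}$. This makes the action of the Lie algebra of $G$ on $W$ explicit. The actions on the spaces $\End(V_A)$ of Lemma \ref{marg} are built directly from the realizations fixed at the start, so their lengths do not accumulate from step to step.

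In all these spaces, the irreducible constituents are read off from the joint kernel of the raising operators and the integer weights on it. Bases of intertwiners are found from linear systems of size $2^{O(n)}$. Thus $\Phi$ and the quadratic maps composing $f$ are found among $2^{O(n)}$ possibilities by testing for a non-zero value. Their coefficients lie in $F_0(i)$ and have height $2^{O(n)}$.

Next let $h$ be the height of the tuple of real and imaginary parts of $\rho,\rho',P,Q$, where $P$ and $Q$ are stored as lists of $n$ local matrices. We apply rules (a) and (b). The vectors $v,w$ are polynomials of degree $O(n)$ in this tuple. The map $f$ has degree at most $4m=O(n)$. So $f(\Phi(v))$ and $f(\Phi(w))$ have height at most
\[
n^{O(1)}h+2^{O(n)} .
\]
By Lemma \ref{cond}, a bound of the same form holds for each recorded condition. It also holds for the elements $p,q$ of (\ref{child}), which are polynomials of degree $O(n)$ in the entries of $O(n)$ conditions. Passing $p,q$ through the $O(\log^2n)$ maps of bounded degree that compose $\varphi$ costs a factor $2^{O(\log^2n)}$. Hence
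\begin{equation}
h_{\rm child}\leq2^{O(\log^2n)}\,h_{\rm parent}+2^{O(n)} .
\end{equation}
At the root $h\leq\tau^{O(1)}$. By Lemma \ref{tree}, at every node
\[
h\leq2^{O(\log^4n)}\big(\tau^{O(1)}+2^{O(n)}\big)=(N\tau)^{O(1)} .
\]

The field of the root is generated by $F_0$ and the input field. Along a branch we adjoin only the entries of the chosen conditions. By Lemmas \ref{cond} and \ref{tree}, this multiplies the degree by at most $C^{nd^2}=N^{O(1)}$. So $F$ has polynomial degree, and it is generated by $O(n)$ numbers of polynomial height. As we adjoin them one at a time, we keep a primitive element that is an integer combination of the generators, with coefficients at most $[F:\mathbb Q]^2$. This element has polynomial height.

Every number of polynomial height in $F$ then has rational coordinates of polynomial length in the power basis. Indeed, these coordinates solve a Vandermonde system in the conjugates of the primitive element, and rules (a) and (b) apply. In this representation, arithmetic, linear algebra, factorization of univariate polynomials, real root isolation and sign tests take polynomial time \cite{Lenstra,BPR}. These operations, which also evaluate the fixed semialgebraic functions of Lemma \ref{cond}, are all that the protocol uses. There are $2^{O(n)}$ nodes, so the total cost is polynomial.
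\end{proof}

It remains to treat the leaves, where only phases are left. Write the elements of $Z$ as $z=(e^{i\omega_1},\dots,e^{i\omega_l})$. Compute a basis of $W$ over $F_0(i)$ in which $z$ multiplies the $j$-th coordinate by $e^{i\alpha_j\cdot\omega}$, with $\alpha_j\in\mathbb{Z}^l$. Let $I=\{j:v_j\neq0\}$. Since the $K_a$ fix $v$, equation (\ref{node}) becomes
\begin{equation}\label{phases}
w_j=0\quad(j\notin I),\qquad e^{i\alpha_j\cdot\omega}=w_j/v_j\quad(j\in I).
\end{equation}
The image of $Z$ in $U(1)^I$ is a closed subgroup, so it is the common kernel of the characters that are trivial on it. Hence (\ref{phases}) is solvable if and only if $|w_j|=|v_j|$ for all $j$ and
\begin{equation}\label{products}
\prod_{j\in I}(w_j/v_j)^{c_j}=1
\end{equation}
for every $c$ in a basis of the lattice $\{c\in\mathbb{Z}^I:\sum_jc_j\alpha_j=0\}$.

A Smith normal form of the matrix with rows $\alpha_j$ gives such a basis in polynomial time \cite{KB}. The exponents $c_j$ may be too large for the products to be expanded. However, Ge's algorithm \cite{Ge} takes a number field, non-zero elements of it and integer exponents in binary, and decides in deterministic polynomial time whether the power product equals $1$. So each leaf is decided in polynomial time.

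The states $\rho$ and $\rho'$ are LU-equivalent if and only if (\ref{phases}) is solvable at some leaf. The operators carrying $\rho$ to $\rho'$ are exactly those of the form
\begin{equation}
U=P\,\varphi(z,g_1,\dots,g_m)\,Q ,
\end{equation}
taken over all leaves, with $z$ a solution of (\ref{phases}) and the $g_a\in K_a$ arbitrary. The Smith normal form diagonalizes the congruences $\alpha_j\cdot\omega\equiv\arg(w_j/v_j)\pmod{2\pi}$ by integer matrices of polynomial length. It therefore gives a solution $\omega$, and with it an operator $U$, to $k$ bits in time $(N\tau k)^{O(1)}$. This proves the Theorem. \hfill$\square$

\medskip
The solutions have to be described implicitly, even when there are finitely many and no reduced state is degenerate. Let $n\geq3$ be one less than a power of two. Let $\Lambda$ be the $n\times n$ matrix whose rows $x$ are the non-zero words of the binary simplex code, and take
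\[
|\psi\rangle\propto2|0\cdots0\rangle+\sum_x|x\rangle .
\]
Distinct codewords differ in $(n+1)/2\geq2$ places, and each coordinate equals $1$ in half of the codewords. So every one-qubit reduced state is diagonal and non-degenerate. Up to scalars, the local symmetries of this state are then the products of operators ${\rm diag}(1,e^{i\omega_j})$ with $\Lambda\omega\equiv0\pmod{2\pi}$. The matrix $\Lambda\Lambda^{T}$ has $(n+1)/2$ on the diagonal and $(n+1)/4$ elsewhere. The number of symmetries is therefore
\[
|\det\Lambda|=2^{-n}(n+1)^{(n+1)/2}=N^{\Omega(\log\log N)} .
\]
No method that produces a point in each connected component of the solution set can reach the bound of the Theorem.

The Theorem concerns exact equivalence of explicitly given matrices. For each $d$ the algorithm contains a finite table of constants, whose existence we have proved but which we have not listed. The exponent depends on $d$, and we make no claim of practical speed. A bound polynomial in $N$ without any limit on $d$ would put graph isomorphism in polynomial time, since that problem reduces to LU equivalence of tripartite pure states \cite{CGQTZ}.

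In conclusion, iterating the passage to reduced states gives three gains over the one-step test of \cite{Martins2014,Kraus}: 1) it covers all pure and mixed states of parties of bounded dimension, whatever their degeneracies; 2) its worst-case cost is polynomial in the size of the density matrices, where the general bound was quasi-polynomial; 3) it describes all the connecting operators, and hence, for $\rho'=\rho$, the full local symmetry group of a state.

\end{document}
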